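\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts,amsthm,esint}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^{N-1}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Polyharmonic systems with nonlocal terms\\ below the critical hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the system
$$
(-\Delta)^m u=\big(|x|^{-\alpha}*v^p\big)v^{p-1},\qquad
(-\Delta)^m v=\big(|x|^{-\beta}*u^q\big)u^{q-1}\quad\mbox{ in }\R^N,
$$
where $p,q\geq 1$ and $\alpha,\beta\in(0,N)$, has no positive classical solutions if
$$
\frac{2N-\alpha}{2p}+\frac{2N-\beta}{2q}>N-2m.
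$$
This is the Lane--Emden conjecture for Hartree nonlinearities, in every dimension and for every order. When equality holds and $p,q>1$, we construct a positive solution. Non-existence follows from a Harnack type estimate for general cooperative variational systems of convolution type under a subcritical Pohozaev condition. The estimate also yields Liouville theorems for non-homogeneous kernels, coupled Hamiltonians, two-sided inequalities and systems on networks.
\end{abstract}

\section{Introduction and the main results}

The subject of this paper is the system
\begin{equation}\label{main}
\begin{cases}
(-\Delta)^m u=\big(\Phi(|x|)*v^p\big)v^{p-1}\\[0.05in]
(-\Delta)^m v=\big(\Psi(|x|)*u^q\big)u^{q-1}
\end{cases}
\quad\mbox{ in }\R^N,
\end{equation}
where $N,m\geq 1$ are integers and $p,q\geq 1$. For $0<\kappa<N$, let $\K_\kappa$ be the class of functions $K:(0,\infty)\to(0,\infty)$ such that
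\begin{equation}\label{class}
K(r)\mbox{ is non-increasing}\quad\mbox{ and }\quad r^\kappa K(r)\mbox{ is non-decreasing}.
\end{equation}
It contains $r^{-\kappa}$, $(1+r)^{-\kappa}$ and $r^{-\kappa}+r^{-\gamma}$ for $0<\gamma<\kappa$. We assume $\Phi\in\K_\alpha$ and $\Psi\in\K_\beta$, and we abbreviate $K(|x|)*f$ to $K*f$. A positive solution of \eqref{main}, or of the polyharmonic systems below, has positive components of class $C^{2m}(\R^N)$ for which the convolutions are finite and the equations hold pointwise. Nothing else is assumed at infinity.

The inequalities associated with \eqref{main} were studied by Ghergu, Miyamoto and Moroz \cite{GMM}, following the work of Moroz and Van Schaftingen \cite{MV} on a single second order inequality. For $\Phi=r^{-\alpha}$, $\Psi=r^{-\beta}$ and $N>2m$, \cite[Theorem 1.5]{GMM} excludes positive supersolutions of \eqref{main} if
$$
2\leq 2p-1\leq\frac{2N-\alpha}{N-2m}\quad\mbox{ and }\quad 2\leq 2q-1\leq\frac{2N-\beta}{N-2m}.
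$$
For equations one expects a much larger range, bounded by the curve on which the energy is invariant under scaling, namely
\begin{equation}\label{sub}
\frac{2N-\alpha}{2p}+\frac{2N-\beta}{2q}>N-2m.
\end{equation}
This is the Hartree version of the Lane--Emden conjecture; for $m=1$ and $\alpha=\beta$ see \cite{DY}. To our knowledge only partial results were available. Methods which apply to supersolutions cannot reach \eqref{sub}. For instance, if $N=3$ and $m=\alpha=\beta=1$, supersolutions exist for all $p=q>3$ by \cite[Theorem 1.4]{GMM}, while \eqref{sub} reads $p=q<5$. The method of moving spheres settles the single equation with a Riesz kernel \cite{DLQ}, but for a system it requires each exponent separately to be at most its conformal value.

Our first result proves the conjecture.

\begin{theorem}\label{th1}
Assume $N,m\geq 1$, $p,q\geq 1$, $\Phi\in\K_\alpha$ and $\Psi\in\K_\beta$. If \eqref{sub} holds, then \eqref{main} has no positive solutions.
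\end{theorem}

The strict inequality in \eqref{sub} cannot be relaxed.

\begin{theorem}\label{th2}
Assume $p,q>1$, $\Phi(r)=r^{-\alpha}$ and $\Psi(r)=r^{-\beta}$, where $\alpha,\beta\in(0,N)$ and
$$
\frac{2N-\alpha}{2p}+\frac{2N-\beta}{2q}=N-2m.
$$
Then \eqref{main} has a positive, bounded and radially symmetric solution.
\end{theorem}

For the local system $-\Delta u=v^p$, $-\Delta v=u^q$, the Lane--Emden conjecture was proved for radial solutions in \cite{Mit}, for $N=3$ in \cite{SZ,PQS} and for $N=4$ in \cite{Sou}. A proof in all dimensions appeared in the recent preprint \cite{OAI}. It combines a localized virial identity with an inequality for pairs of intervals, cut out of parallel lines by the superlevel sets of $u^q$ and $v^p$. The method has been extended to fractional systems \cite{MW}, to polyharmonic systems \cite{Le}, and to integral systems with right-hand sides $a(x)g(v)$, $b(x)f(u)$ and Dini coefficients \cite{HLZ}.

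In these works each right-hand side is a function of one unknown, up to a coefficient with a prescribed modulus of continuity. That unknown therefore takes a known value, or nearly so, at both ends of each short interval. This fails for \eqref{main}: the factor $\Psi*u^q$ depends on the solution, may vary on the same scale as $u$, and has different level sets.

We regard the convolution terms as additional unknowns and prove an estimate which allows any cooperative coupling. Let $H\in C^1([0,\infty)^n)$, write $H_i=\partial H/\partial t_i$, and assume that
\begin{equation}\label{coop}
H(0)=0,\quad\mbox{ each $H_i$ is non-negative and non-decreasing in every variable.}
\end{equation}
Given constants $\Lambda_i\geq 1$, consider
\begin{equation}\label{gen}
u_i=\sum_{j=1}^nK_{ij}*f_j,\qquad H_i(u)\leq f_i\leq\Lambda_iH_i(u)\quad\mbox{ in }\R^N,\ 1\leq i\leq n,
\end{equation}
where each $K_{ij}=K_{ji}$ either vanishes identically or belongs to a class $\K_{\kappa_{ij}}$. A positive solution of \eqref{gen} consists of continuous functions $u_i>0$ and $f_i$ which satisfy \eqref{gen} at every point. The subcritical Pohozaev condition for \eqref{gen} is that, for some $a_1,\dots,a_n>0$ and $\theta\in(0,1)$,
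\begin{equation}\label{poh}
\begin{cases}
\kappa_{ij}\leq a_i+a_j&\mbox{ whenever }K_{ij}\not\equiv 0,\\[0.05in]
\displaystyle\sum_{i=1}^n a_i\Lambda_it_iH_i(t)\leq\theta NH(t)&\mbox{ for all }t\in[0,\infty)^n.
\end{cases}
\end{equation}

\begin{theorem}\label{th3}
Assume \eqref{coop} and \eqref{poh}.
\begin{enumerate}
\item[\rm (i)] There is $C>0$, depending only on $N,n,\theta,a_i,\kappa_{ij}$, such that every positive solution of \eqref{gen} satisfies
\begin{equation}\label{A1}
\fint_BH(u)\,dx\leq C\,H\Big(\inf_Bu_1,\dots,\inf_Bu_n\Big)\quad\mbox{ for every ball }B\subset\R^N.
\end{equation}
\item[\rm (ii)] If $H(t)>0$ for all $t\neq 0$, then \eqref{gen} has no positive solutions.
\end{enumerate}
\end{theorem}

Here $H$ need not be convex, homogeneous, or a sum of functions of one variable, and the kernels may have different orders. For local Hamiltonian systems we obtain the following.

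\begin{corollary}\label{cor}
Let $N\geq 3$ and $n=2$. Assume \eqref{coop}, that $H>0$ away from the origin, and that
$$
a\,uH_u+b\,vH_v\leq\theta NH\quad\mbox{ in }[0,\infty)^2
$$
for some $\theta\in(0,1)$ and $a,b>0$ with $a+b=N-2$. Then the system
$$
-\Delta u=H_v(u,v),\qquad-\Delta v=H_u(u,v)\quad\mbox{ in }\R^N
$$
has no positive classical solutions.
\end{corollary}

For example, one may take $H=\frac{u^{q+1}}{q+1}+\frac{v^{p+1}}{p+1}+\lambda u^sv^t$ with $p,q>0$, $s,t\geq 1$ and $\lambda\geq 0$, provided that $a(q+1)$, $b(p+1)$ and, if $\lambda>0$, $as+bt$ are less than $N$. The case $\lambda=0$ is the unweighted theorem of \cite{OAI}.

The decomposition into short intervals, and the idea of comparing them in pairs, are due to \cite{OAI}. Our proof has two new ingredients. The first is a chain rule along the running minima of all the components of $u$, which replaces the knowledge of endpoint values. The second is Lemma \ref{lint}, a stronger interval inequality which controls these running minima with the same constant. We use no virial identity, and no result of \cite{OAI,MW,Le,HLZ} is needed. The reduction of the local conjecture to an energy estimate appears in \cite{CHL}.

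We turn to the variational forms of the two systems on networks introduced in \cite{GMM}. Let $(e_{ij})$ be a symmetric $n\times n$ matrix with entries in $\{0,1\}$ and no zero row. The first system is
\begin{equation}\label{net1}
(-\Delta)^mu_i=\sum_{j=1}^ne_{ij}\,c_j(x)\big(\Psi_j*u_j^{p_j}\big)u_j^{p_j-1}\quad\mbox{ in }\R^N,\ 1\leq i\leq n.
\end{equation}

\begin{theorem}\label{th4}
Assume $N,m\geq 1$, $p_j\geq 1$, $\Psi_j\in\K_{\alpha_j}$, and let $c_j$ be continuous with $1\leq c_j\leq\Lambda$. Put $\sigma_j=(2N-\alpha_j)/(2p_j)$. If
\begin{equation}\label{subnet}
\sigma_i+\sigma_j>\Lambda(N-2m)\quad\mbox{ whenever }e_{ij}=1,
\end{equation}
then \eqref{net1} has no positive solutions.
\end{theorem}

Since the $c_j$ are arbitrary, this is a statement about two-sided inequalities. For $n=1$ and $\Psi\in\K_\alpha$, it says that
$$
\big(\Psi*u^p\big)u^{p-1}\leq(-\Delta)^mu\leq\Lambda\big(\Psi*u^p\big)u^{p-1}\quad\mbox{ in }\R^N
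$$
has no positive solutions if $p\geq 1$ and $\Lambda p(N-2m)<2N-\alpha$.

The second system, which we consider on the complete graph as in \cite[Corollary 1.8]{GMM}, is
\begin{equation}\label{net2}
(-\Delta)^mu_i=\sum_{j\neq i}\big(\Psi_{ij}*u_j^{p_j}\big)u_i^{p_i-1}\quad\mbox{ in }\R^N,\ 1\leq i\leq n.
\end{equation}

\begin{theorem}\label{th5}
Assume $N,m\geq 1$, $n\geq 2$, $p_i\geq 1$ and $\Psi_{ij}=\Psi_{ji}\in\K_{\alpha_{ij}}$. If
\begin{equation}\label{subnet2}
p_i(N-2m)<2N\quad\mbox{ and }\quad(p_i+p_j)(N-2m)<2(2N-\alpha_{ij})\quad\mbox{ for all }i\neq j,
\end{equation}
then \eqref{net2} has no positive solutions.
\end{theorem}

In Theorems \ref{th1}, \ref{th4} and \ref{th5}, the fact that $m$ is an integer is used only to pass to integral equations. These results therefore also hold for the integral forms of the systems with any real $m\in(0,N/2)$. We do not address non-variational exponents, the region above the critical hyperbola, or the classification of solutions on it.

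\section{Preliminaries}

We write $B_R$ for the open ball of radius $R$ centred at the origin, and
$$
\ul w(R)=\min_{\overline B_R}w
$$
for a continuous function $w$. The letters $c,C$ denote positive constants which may change from line to line.

Let $K\in\K_\kappa$. By \eqref{class},
\begin{equation}\label{doub}
K(r)\leq K(s)\leq(r/s)^\kappa K(r)\quad\mbox{ for }0<s\leq r.
\end{equation}
Hence $K$ is locally Lipschitz, $r|K'(r)|\leq\kappa K(r)$ a.e., $K(r)\geq K(1)r^{-\kappa}$ for $r\geq 1$, and $\int_{B_r}K(|x|)dx\leq Cr^NK(r)$. For $\eta>0$ we shall use the splitting
\begin{equation}\label{split}
K=K^0+K^\infty,\qquad K^\infty(r)=K(\max\{r,\eta\}).
\end{equation}
The function $K^0$ is non-negative, non-increasing and vanishes for $r\geq\eta$. The function $\log K^\infty$ is Lipschitz with constant $N/\eta$, so for $f\geq 0$ we have
\begin{equation}\label{loglip}
(K^\infty*f)(x')\geq e^{-N|x-x'|/\eta}(K^\infty*f)(x)\quad\mbox{ for all }x,x'\in\R^N.
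\end{equation}

\begin{lemma}\label{lpot}
Let $K\in\K_\kappa$, let $f\geq 0$ be continuous, and suppose that $w=K*f$ is finite at one point. Then $w$ is finite and continuous in $\R^N$, and for all $R>0$,
\begin{equation}\label{pot}
\int_{\R^N}K(R+|y|)f(y)\,dy\leq\ul w(R)\leq\fint_{B_R}w\leq C\int_{\R^N}K(R+|y|)f(y)\,dy,
\end{equation}
where $C=C(N,\kappa)$. In particular,
\begin{equation}\label{pot2}
\fint_{B_R}w\leq C\ul w(R)\quad\mbox{ and }\quad\ul w(R)\geq K(2R)\int_{B_R}f.
\end{equation}
\end{lemma}

\begin{proof}
The function $K^0*f$ is continuous because $K^0(|x|)$ is integrable with compact support, and $K^\infty*f$ is finite and continuous by \eqref{loglip}. The first inequality in \eqref{pot} holds since $K$ is non-increasing. The last one follows from
$$
\fint_{B_R}K(|x-y|)\,dx\leq CK(R+|y|).
$$
Indeed, for $|y|\leq 2R$ the average is at most $CR^{-N}\int_{B_{3R}}K(|x|)dx\leq CK(3R)$. For $|y|>2R$ we use $|x-y|\geq(R+|y|)/3$ and \eqref{doub}.
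\end{proof}

For $N>2m$, let $G(r)=\gamma_{N,m}r^{2m-N}$, $\gamma_{N,m}>0$, be the fundamental solution of $(-\Delta)^m$. Note that $G\in\K_{N-2m}$. The following representation is essentially \cite[Lemma 2.4]{GMM}, which rests on \cite{CDM}. We include a short proof.

\begin{lemma}\label{lrep}
Let $u\in C^{2m}(\R^N)$ and $f=(-\Delta)^mu$ be positive. If $\Psi*u^p$ is finite for some $p\geq 1$ and $\Psi\in\K_\alpha$, then $N>2m$ and $u=G*f$ in $\R^N$.
\end{lemma}

\begin{proof}
For $R\geq 1$ we have $\int_{B_R}u^p\leq(\Psi*u^p)(0)/\Psi(R)\leq CR^\alpha$. By Jensen's inequality, $\int_{B_R}u=o(R^N)$ as $R\to\infty$. Let $\varphi\in C_c^\infty(B_2)$ be radially non-increasing with $\varphi=1$ on $B_1$, and let $\varphi_R=\varphi(\cdot/R)$. Then
$$
\int_{B_R}f\leq\int_{\R^N}u\,(-\Delta)^m\varphi_R=o(R^{N-2m}),
$$
which forces $N>2m$. Next, $(-\Delta)^m(G\varphi_R)=\delta_0+\zeta_R$, where $\zeta_R$ is supported in $B_{2R}$ and $|\zeta_R|\leq CR^{-N}$. Thus $(G\varphi_R)*f=u+\zeta_R*u$. The last term tends to zero pointwise as $R\to\infty$, and we conclude by monotone convergence.
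\end{proof}

For a bounded interval $I=(t_-,t_+)$ and a continuous function $w\geq 0$ on $\overline I$, define
\begin{equation}\label{defD}
D(I,w)=\int_I\Big(w(t)-\frac12\min_{[t_-,t]}w-\frac12\min_{[t,t_+]}w\Big)dt.
\end{equation}
The integrand is non-negative, and
\begin{equation}\label{Dosc}
D(I,w)\leq\int_I\Big(w-\min_{\overline I}w\Big)\leq\int_Iw.
\end{equation}
The minimum of a sum is at least the sum of the minima. Hence $D(I,\cdot)$ is subadditive, both for finite sums and for integrals with respect to a parameter.

The next lemma is the key to Theorem \ref{th3}. If the two minima in \eqref{defD} are replaced by the larger numbers $w(t_-)$ and $w(t_+)$, it becomes the inequality behind \cite[Lemma 4.1]{OAI}.

\begin{lemma}\label{lint}
Let $k\in L^1(\R)$ be even and non-negative, and non-increasing and locally Lipschitz on $(0,\infty)$. Then, for all bounded open intervals $I,J$,
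\begin{equation}\label{int}
D(I,k*\one_J)+D(J,k*\one_I)\leq\iint_{I\times J}|t-s|\,|k'(t-s)|\,dt\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $k_r=\one_{(-r,r)}$ and $Q_\pm=I\cap(J\pm r)$. We have $k=\int_0^\infty k_r|k'(r)|dr$, and the right-hand side of \eqref{int} equals $\int_0^\infty r(|Q_+|+|Q_-|)|k'(r)|dr$. By subadditivity it is enough to show that, for each $r>0$,
\begin{equation}\label{intr}
D(I,k_r*\one_J)+D(J,k_r*\one_I)\leq r\big(|Q_+|+|Q_-|\big).
\end{equation}
After a translation and a reflection, $J=(-b,b)$ and $I=(t_-,t_+)=(d-a,d+a)$ with $d\geq 0$. The function $w=k_r*\one_J$ is even and Lipschitz, and
$$
-w'=\one_{J+r}-\one_{J-r}\ \mbox{ a.e. in }\R,\qquad-w'=\one_{(|r-b|,\,r+b)}\ \mbox{ a.e. in }(0,\infty).
$$
Let $t\in I$. Since $t_+\geq|t_-|$, we have $\min_{[t,t_+]}w=w(t_+)$. Also, $\min_{[t_-,t]}w$ equals $w(t_-)$ if $t\leq|t_-|$ and $w(t)$ otherwise. Therefore
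$$
D(I,w)=\int_I\Big(w-\frac{w(t_-)+w(t_+)}2\Big)dt+\frac12\int_{|t_-|}^{t_+}\big(w(|t_-|)-w(t)\big)dt.
$$
Integrating by parts in both terms, we find
\begin{equation}\label{DI}
D(I,k_r*\one_J)=\int_{Q_+}(t-d)\,dt-\int_{Q_-}(t-d)\,dt+\frac12\int_X(d+a-t)\,dt,
\end{equation}
where
$$
X=(|d-a|,d+a)\cap(|r-b|,r+b),\qquad|X|=w(t_-)-w(t_+)=|Q_+|-|Q_-|=:L.
$$
The reflection $t\mapsto d-t$ shows that $D(J,k_r*\one_I)$ is given by the same formula with $a$ and $b$ interchanged. The sets which then replace $Q_\pm$ are the images of $Q_\pm$ under $t\mapsto d\pm r-t$. Thus
\begin{equation}\label{DJ}
D(J,k_r*\one_I)=\int_{Q_+}(r-t)\,dt+\int_{Q_-}(r+t)\,dt+\frac12\int_Y(d+b-t)\,dt,
\end{equation}
where
$$
Y=(|d-b|,d+b)\cap(|r-a|,r+a),\qquad|Y|=L.
$$
The integrals over $Q_\pm$ in \eqref{DI} and \eqref{DJ} add up to $r(|Q_+|+|Q_-|)-dL$. This proves \eqref{intr} if $L=0$. If $L>0$, let $m_X,m_Y$ be the midpoints of $X,Y$. Then
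$$
D(I,k_r*\one_J)+D(J,k_r*\one_I)=r\big(|Q_+|+|Q_-|\big)+\frac L2\,(a+b-m_X-m_Y).
$$
Since $X$ and $Y$ have the same length,
$$
m_X+m_Y=\inf X+\sup Y\geq\max\{a-d,\,b-r\}+\min\{d+b,\,r+a\}\geq a+b,
$$
and \eqref{intr} follows.
\end{proof}

\section{Proof of Theorem \ref{th3} and Corollary \ref{cor}}

\noindent{\bf Proof of Theorem \ref{th3}(i).}
A dilation replaces $K_{ij}(r)$ by $R^NK_{ij}(Rr)$, which belongs to the same class. We may therefore assume $B=B_1$. Put
$$
\ell=(\ul u_1(1),\dots,\ul u_n(1)),\qquad E(\rho)=\int_{B_\rho}H(u)\,dx,\qquad P=\frac N{\min_ia_i}.
$$
By \eqref{poh}, $\sum_i\Lambda_it_iH_i(t)\leq PH(t)$. Consequently
\begin{equation}\label{growth}
\sum_iu_if_i\leq PH(u)\quad\mbox{ and }\quad H(Mt)\leq M^PH(t)\ \mbox{ for }M\geq 1.
\end{equation}
Applying \eqref{pot2} to each term $K_{ij}*f_j$, we also have
\begin{equation}\label{L1}
\int_{B_3}u_i\leq C\ul u_i(3)\leq C\ell_i.
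\end{equation}
Fix $1\leq\rho<\rho'\leq 2$ and $\varepsilon\in(0,1)$, and let
$$
\eta=\frac{\rho'-\rho}3,\qquad\delta=\varepsilon\eta,\qquad M=\frac1{\varepsilon\delta^N},\qquad{\mathcal R}=\varepsilon E(\rho')+H(M\ell).
$$
In Steps 1--4 we prove that
\begin{equation}\label{goal}
E(\rho)\leq\theta E(\rho')+C{\mathcal R}.
\end{equation}
Throughout these steps $C$ depends only on $N,n,a_i,\kappa_{ij}$.

\medskip
\noindent{\bf Step 1:} Decomposition of $f_i$ into short segments.

Let $e\in\Sp$. For $y\in e^\perp$ and $\tau>0$, consider the connected components of $\{f_i>\tau\}\cap(y+\R e)$. We call a component \emph{short} if its length is at most $\delta$ and it is contained in $B_{\rho'}$. Segments parallel to $e$ are identified with intervals through the coordinate $t=x\cdot e$. Define a measure $\mu_i^e$ on such segments by
$$
\int F(I)\,d\mu_i^e(I)=\int_{e^\perp}\int_0^\infty\sum_{I\ {\rm short}}F(I)\,d\tau\,dy.
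$$
If $N=1$, the integration in $y$ is omitted.

Let $g_i^e(x)$ be the measure of the set of levels $\tau\in(0,f_i(x))$ for which the component through $x$ is short, and let $r_i^e=f_i-g_i^e$. The distances from $x$ to the ends of this component are lower semicontinuous in $(x,e,\tau)$, so all these objects are measurable. We have $0\leq g_i^e\leq f_i\one_{B_{\rho'}}$, and by Fubini's theorem
\begin{equation}\label{fub}
\int\Big(\int_Iw\Big)d\mu_i^e(I)=\int_{\R^N}w\,g_i^e\,dx\quad\mbox{ for every Borel function }w\geq 0.
\end{equation}

Let $Z$ be the set of $x\in B_3$ such that $u_j(x)>M\ell_j$ for some $j$. By \eqref{L1}, $|Z|\leq C/M=C\varepsilon\delta^N$. We say that $e$ is \emph{good} for $x\in B_2$ if neither of the two segments $[x,x\pm\frac\delta2e]$ is contained in $Z$. Using polar coordinates at $x$, we see that the directions which are not good for $x$ have normalized measure at most
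\begin{equation}\label{bad}
2|Z|/|B_{\delta/2}|\leq C\varepsilon.
\end{equation}
In $B_3\setminus Z$ we have $f_i\leq T_i:=\Lambda_iH_i(M\ell)$. Hence, if $e$ is good for $x\in B_{\rho+2\eta}$, the component through $x$ is short at every level $\tau\in(T_i,f_i(x))$, and so $r_i^e(x)\leq T_i$. For the other directions we use $r_i^e\leq f_i$. Since $\sum_i\ell_iT_i\leq PH(M\ell)$, it follows from \eqref{growth}, \eqref{L1} and \eqref{bad} that
\begin{equation}\label{rem}
\sum_i\fint_{\Sp}\int_{B_{\rho+2\eta}}u_ir_i^e\,dx\,de\leq C\sum_i\ell_iT_i+C\varepsilon\sum_i\int_{B_{\rho'}}u_if_i\leq C{\mathcal R}.
\end{equation}

\medskip
\noindent{\bf Step 2:} We have
\begin{equation}\label{step2}
E(\rho)\leq\sum_i\fint_{\Sp}\int_{\{I\cap B_\rho\neq\emptyset\}}D(I,u_i)\,d\mu_i^e(I)\,de+C{\mathcal R}.
\end{equation}

Let $e$ be good for $x\in B_\rho$. For $0\leq s\leq\delta/2$, introduce the running minima
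$$
z_i(s)=\min_{0\leq t\leq s}u_i(x+te),\qquad\phi_i(s)=\min_{0\leq t\leq s}f_i(x+te).
$$
They are continuous and non-increasing, $z(0)=u(x)$, and $z_i(\delta/2)\leq M\ell_i$ for all $i$. By \eqref{coop}, for $0\leq t\leq s$ we have $H_i(z(s))\leq H_i(u(x+te))\leq f_i(x+te)$. Thus $H_i(z(s))\leq\phi_i(s)$. The chain rule for continuous functions of bounded variation gives
$$
H(u(x))-H(M\ell)\leq\sum_i\int_0^{\delta/2}H_i(z(s))\,d(-z_i)(s)\leq\sum_i\int_0^{\delta/2}\phi_i(s)\,d(-z_i)(s).
$$
For $0<\tau<f_i(x)$, the set $\{\phi_i>\tau\}$ is an interval with endpoints $0$ and, say, $s_i(\tau)$. By Fubini's theorem,
$$
\int_0^{\delta/2}\phi_i\,d(-z_i)=\int_0^{f_i(x)}\big(u_i(x)-z_i(s_i(\tau))\big)d\tau.
$$
Suppose that the component through $x$ at level $\tau$ is short, and denote its ends by $x_-,x_+$, ordered in the direction $e$. Then $x+s_i(\tau)e\in[x,x_+]$, so $z_i(s_i(\tau))\geq\min_{[x,x_+]}u_i$. The remaining levels have measure $r_i^e(x)$, and for them we use $z_i\geq 0$.

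We repeat the argument in the direction $-e$ and take the mean of the two inequalities. This yields
$$
H(u(x))\leq H(M\ell)+\sum_iu_i(x)r_i^e(x)+\sum_i\int_{\rm short}\Big(u_i(x)-\frac12\min_{[x_-,x]}u_i-\frac12\min_{[x,x_+]}u_i\Big)d\tau,
$$
where the integral is over the levels at which the component through $x$ is short. Now integrate over the pairs $(x,e)\in B_\rho\times\Sp$ such that $e$ is good for $x$. By \eqref{bad}, the other pairs contribute at most $C\varepsilon E(\rho)$ to $E(\rho)$. Using \eqref{rem} and the non-negativity of the integrand in \eqref{defD}, we obtain \eqref{step2}.

\medskip
\noindent{\bf Step 3:} Reduction to interactions between short segments.

Split each $K_{ij}$ as in \eqref{split}. If a short segment $I$ meets $B_\rho$, then $\overline I\subset B_{\rho+\eta}$. In this ball $u_i=v_i+v_i^e+w_i^e$, where
$$
v_i=\sum_jK_{ij}^\infty*f_j,\qquad v_i^e=\sum_jK_{ij}^0*\big(r_j^e\one_{B_{\rho+2\eta}}\big),\qquad w_i^e=\sum_jK_{ij}^0*g_j^e.
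$$
These three functions are continuous and non-negative. By \eqref{loglip} and \eqref{Dosc}, $D(I,v_i)\leq N\varepsilon\int_Iu_i$. Hence \eqref{fub} and \eqref{growth} give
$$
\sum_i\int D(I,v_i)\,d\mu_i^e\leq N\varepsilon\sum_i\int_{B_{\rho'}}u_if_i\leq C{\mathcal R}.
$$
By \eqref{Dosc}, \eqref{fub} and the symmetry $K_{ij}=K_{ji}$,
$$
\sum_i\int D(I,v_i^e)\,d\mu_i^e\leq\sum_i\int_{\R^N}f_iv_i^e\leq\sum_j\int_{B_{\rho+2\eta}}u_jr_j^e.
$$
Combining these estimates with \eqref{rem}, \eqref{step2} and the subadditivity of $D$, we arrive at
\begin{equation}\label{step3}
E(\rho)\leq\fint_{\Sp}W(e)\,de+C{\mathcal R},\quad\mbox{ where }\ W(e)=\sum_i\int D(I,w_i^e)\,d\mu_i^e(I).
\end{equation}

\medskip
\noindent{\bf Step 4:} We have $\fint_{\Sp}W(e)\,de\leq\theta E(\rho')$.

For segments $I\subset y+\R e$ and $J\subset y'+\R e$, with $y,y'\in e^\perp$, let
$$
k_{ij}(t)=K_{ij}^0(|\xi|),\qquad\xi=y-y'+te.
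$$
This function does not change when $(i,I)$ and $(j,J)$ are interchanged. It satisfies the hypotheses of Lemma \ref{lint} if $y\neq y'$, and also if $N=1$. For $N\geq 2$ the segments $J$ with $y'=y$ form a null set. By \eqref{doub} and \eqref{poh},
$$
|t|\,|k_{ij}'(t)|\leq(a_i+a_j)\frac{(\xi\cdot e)^2}{|\xi|^2}K_{ij}(|\xi|)\quad\mbox{ for a.e. }t.
$$
By \eqref{fub}, on $\overline I$ we have $w_i^e=\sum_j\int k_{ij}*\one_J\,d\mu_j^e(J)$. We use in turn subadditivity, symmetry, Lemma \ref{lint} and \eqref{fub} to find
$$
\begin{aligned}
W(e)&\leq\frac12\sum_{i,j}\iint\Big[D(I,k_{ij}*\one_J)+D(J,k_{ij}*\one_I)\Big]d\mu_i^e(I)\,d\mu_j^e(J)\\
&\leq\sum_{i,j}\frac{a_i+a_j}2\iint_{B_{\rho'}\times B_{\rho'}}\frac{((x-x')\cdot e)^2}{|x-x'|^2}K_{ij}(|x-x'|)f_i(x)f_j(x')\,dx\,dx'.
\end{aligned}
$$
The mean of $(\xi\cdot e)^2/|\xi|^2$ over $e\in\Sp$ is $1/N$. By symmetry, \eqref{gen} and \eqref{poh},
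$$
\fint_{\Sp}W(e)\,de\leq\frac1N\sum_ia_i\int_{B_{\rho'}}u_if_i\leq\theta E(\rho').
$$
Together with \eqref{step3}, this proves \eqref{goal}.

\medskip
\noindent{\bf Step 5:} Iteration.

Fix $\varepsilon$ so small that $\theta'=\theta+C\varepsilon<1$, where $C$ is the constant in \eqref{goal}. By \eqref{growth} and the definition of $M$,
$$
E(\rho)\leq\theta'E(\rho')+C(\rho'-\rho)^{-NP}H(\ell)\quad\mbox{ for all }1\leq\rho<\rho'\leq 2.
$$
We conclude by the standard iteration of \cite{GG}. Choose $\lambda\in(0,1)$ with $\theta'<\lambda^{NP}$ and use the radii $2-\lambda^k$, $k\geq 0$. For every $l\geq 1$,
$$
E(1)\leq(\theta')^lE(2)+C(1-\lambda)^{-NP}H(\ell)\sum_{k=0}^{l-1}\big(\theta'\lambda^{-NP}\big)^k.
$$
Since $u$ is continuous, $E(2)<\infty$. Letting $l\to\infty$, we obtain \eqref{A1}.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{th3}(ii).}
Suppose that $u$ is a positive solution. Below, $(i,j)$ runs over the pairs with $K_{ij}\not\equiv 0$. Increasing $\theta$, we may assume that $\theta N>\kappa_{ij}$ for all these pairs. For $R\geq 1$, let
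$$
\ell=(\ul u_1(R),\dots,\ul u_n(R)),\qquad s=s(R)=\max_i\ell_i^{1/a_i},
$$
so that $0<s\leq s(1)$. Since $u_j>0$, for each $j$ there is $i$ with $K_{ij}\not\equiv 0$, and \eqref{pot2} gives $\ell_i\geq cR^{N-\kappa_{ij}}H_j(\ell)$. Also $H(\ell)\leq\sum_j\ell_jH_j(\ell)$ by \eqref{coop}. Hence
\begin{equation}\label{up}
R^NH(\ell)\leq C\sum_{(i,j)}R^{\kappa_{ij}}s^{a_i+a_j}\leq C\sum_{(i,j)}(Rs)^{\kappa_{ij}}.
\end{equation}
By \eqref{poh}, the function $\lambda\mapsto\lambda^{-\theta N}H(\lambda^{a_1}\ell_1,\dots,\lambda^{a_n}\ell_n)$ is non-increasing. For $\lambda=s(1)/s\geq 1$, the argument of $H$ lies in a fixed compact set which does not contain the origin. Thus $H(\ell)\geq cs^{\theta N}$, and \eqref{up} yields
$$
R^{(1-\theta)N}\leq C\sum_{(i,j)}(Rs)^{\kappa_{ij}-\theta N}.
$$
It follows that $Rs\to 0$ as $R\to\infty$. By \eqref{A1} and \eqref{up}, $\int_{B_R}H(u)\to 0$, which is impossible since $H(u)>0$.
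\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
The components of a positive solution are superharmonic. By the Riesz decomposition, $u=l_1+G*H_v(u,v)$ and $v=l_2+G*H_u(u,v)$, where $G$ is the Newtonian kernel and $l=(l_1,l_2)\in[0,\infty)^2$. Since $G*1=\infty$, \eqref{coop} forces $\nabla H(l)=0$. Then $H(l)\leq l\cdot\nabla H(l)=0$, so $l=0$. This contradicts Theorem \ref{th3}(ii) with $K_{12}=K_{21}=G$ and $K_{11}=K_{22}=0$.
\qed

\section{Proof of Theorem \ref{th1} and Theorem \ref{th4}}

\noindent{\bf Proof of Theorem \ref{th4}.}
Suppose that \eqref{net1} has a positive solution. By Lemma \ref{lrep}, $N>2m$ and $u_i=G*(-\Delta)^mu_i$. Define
$$
V_j=\frac1{p_j}\Psi_j*u_j^{p_j},\qquad H(u,V)=\sum_{j=1}^nV_ju_j^{p_j}.
$$
The $V_j$ are positive and continuous by Lemma \ref{lpot}. As a function of $2n$ variables, $H$ satisfies \eqref{coop} because $p_j\geq 1$. Moreover,
$$
u_i=\sum_je_{ij}\,G*\Big(c_j\frac{\partial H}{\partial u_j}\Big),\qquad V_j=\frac{\Psi_j}{p_j}*\frac{\partial H}{\partial V_j}.
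$$
This is a system of the form \eqref{gen}, with the constant $\Lambda$ for each $u_j$ and the constant $1$ for each $V_j$.

By \eqref{subnet}, there is $\lambda\in(0,1)$ such that $\lambda(\sigma_i+\sigma_j)\geq\Lambda(N-2m)$ whenever $e_{ij}=1$. In \eqref{poh}, assign the weight $\lambda\sigma_j/\Lambda$ to $u_j$ and the weight $\alpha_j/2$ to $V_j$. The first condition in \eqref{poh} is then clear. The second holds because
$$
\lambda p_j\sigma_j+\frac{\alpha_j}2<p_j\sigma_j+\frac{\alpha_j}2=N.
$$
For $R\geq 1$, put $h_j=R^N\,\ul V_j(R)\,\ul u_j(R)^{p_j}$ and $h=\max_jh_j$. Theorem \ref{th3}(i) gives
\begin{equation}\label{hlow}
h\geq c\int_{B_R}H(u,V)\,dx\geq c\int_{B_1}H(u,V)\,dx>0.
\end{equation}
On the other hand, by \eqref{pot2},
$$
\ul V_j\geq cR^{N-\alpha_j}\ul u_j^{p_j},\qquad\ul u_i\geq cR^{2m}\,\ul V_j\,\ul u_j^{p_j-1}\quad\mbox{ if }e_{ij}=1.
$$
The first inequality yields $\ul u_j\leq CR^{-\sigma_j}h^{1/(2p_j)}$ for all $j$. Choose $j$ with $h_j=h$, and $i$ with $e_{ij}=1$. The second inequality then yields
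$$
h\leq CR^{N-2m}\,\ul u_i\,\ul u_j\leq CR^{N-2m-\sigma_i-\sigma_j}\,h^{\frac1{2p_i}+\frac1{2p_j}}\leq CR^{N-2m-\sigma_i-\sigma_j}\,h.
$$
In the last step we used \eqref{hlow} and $\frac1{2p_i}+\frac1{2p_j}\leq 1$. By \eqref{subnet} the exponent of $R$ is negative, so this is impossible for large $R$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{th1}.}
Apply Theorem \ref{th4} with $n=2$, $\Lambda=1$, $e_{12}=e_{21}=1$, $e_{11}=e_{22}=0$ and
\begin{equation}\label{ident}
(u_1,p_1,\Psi_1,\alpha_1)=(u,q,\Psi,\beta),\qquad(u_2,p_2,\Psi_2,\alpha_2)=(v,p,\Phi,\alpha).
\end{equation}
Then \eqref{subnet} is exactly \eqref{sub}.
\qed

\section{Proof of Theorem \ref{th2}}

We keep the notation \eqref{ident} and $\sigma_j=(2N-\alpha_j)/(2p_j)$. Now $\sigma_1+\sigma_2=N-2m$, and in particular $N>2m$. We solve a variational problem with a truncated kernel and pass to the limit after rescaling. As in \cite{Lieb}, compactness comes from Helly's selection theorem in the cone ${\mathcal C}$ of non-negative, radially non-increasing functions. Recall that ${\mathcal C}$ is preserved by products and convolutions, and that
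\begin{equation}\label{riesz}
|x|^{-a}*|x|^{-b}=C|x|^{N-a-b}\quad\mbox{ if }a,b<N<a+b.
\end{equation}

\noindent{\bf Step 1:} The truncated problem.

Let $\chi(s)=\max\{1-|s|,0\}$, and for integers $k\geq 1$ define
$$
G_k(r)=\sup_{t\geq r}G(t)\,\chi\Big(\frac{\log t}k\Big).
$$
This function is bounded, continuous and non-increasing, it vanishes for $r\geq e^k$, and $G_1\leq G_k\leq G$. Since $\chi$ is $1$-Lipschitz,
\begin{equation}\label{Gk}
0\leq\frac{G_k(r)}{G(r)}-\chi\Big(\frac{\log r}k\Big)\leq\frac1k\sup_{s\geq 1}s^{2m-N}\log s\leq\frac Ck.
\end{equation}
Let $\Gamma_j$ be the positive multiple of $|x|^{-(N+\alpha_j)/2}$ such that $\Gamma_j*\Gamma_j=|x|^{-\alpha_j}$. Call $(g_j,w_j)\in{\mathcal C}\times{\mathcal C}$ admissible if $\|g_j\|_{p_j/(p_j-1)}\leq 1$ and $\|w_j\|_2\leq 1$. For such a pair put
$$
V_j=\Gamma_j*w_j,\qquad f_j=V_j^{1/p_j}g_j.
$$
By monotonicity, $w_j\leq C|x|^{-N/2}$ and $g_j\leq C|x|^{-N(p_j-1)/p_j}$. Hence, by \eqref{riesz},
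\begin{equation}\label{bounds}
V_j\leq C|x|^{-\alpha_j/2},\qquad f_j\leq C|x|^{\sigma_j-N},\qquad G*f_{3-j}\leq C|x|^{-\sigma_j}\qquad(j=1,2).
\end{equation}
Let $S_k$ be the supremum of
$$
\iint G_k(|x-y|)f_1(x)f_2(y)\,dx\,dy
$$
over all admissible $(g_1,w_1)$ and $(g_2,w_2)$. The function $G_k(|x-y|)|x|^{\sigma_1-N}|y|^{\sigma_2-N}$ is integrable on $\R^{2N}$, because $\sigma_j>0$ and $\sigma_1+\sigma_2<N$. Thus $0<S_1\leq S_k<\infty$.

By Helly's theorem, a maximizing sequence has a subsequence which converges a.e. The limit is admissible by Fatou's lemma. By dominated convergence, first in $\Gamma_j*w_j$ and then in the double integral, the limit is a maximizer.

\medskip
\noindent{\bf Step 2:} The equations satisfied by a maximizer.

For a maximizer put $u_j=S_k^{-1}G_k*f_{3-j}\in{\mathcal C}$. By \eqref{bounds}, $u_j\leq C|x|^{-\sigma_j}$ with $C$ independent of $k$. Since $G_k$ is bounded with compact support, we also have $u_j\leq C_k(1+|x|)^{-\sigma_j-2m}$. Hence $u_j^{p_j}\in L^{2N/(2N-\alpha_j)}(\R^N)$, and $\omega_j=\Gamma_j*u_j^{p_j}\in L^2(\R^N)$ by the Hardy--Littlewood--Sobolev inequality. For every pair $(g,w)$ which is admissible for the index $j$, H\"older's inequality gives
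\begin{equation}\label{hold}
\int u_j(\Gamma_j*w)^{1/p_j}g\leq\Big(\int u_j^{p_j}\,(\Gamma_j*w)\Big)^{1/p_j}=\Big(\int\omega_jw\Big)^{1/p_j}\leq\|\omega_j\|_2^{1/p_j}.
\end{equation}
Equality holds throughout if and only if $w=\omega_j/\|\omega_j\|_2$ and $g$ is the normalized multiple of $\big(u_j(\Gamma_j*w)^{1/p_j}\big)^{p_j-1}$. This pair is admissible.

On the other hand, the left-hand side of \eqref{hold} is maximized by $(g_j,w_j)$, with value $1$. Therefore $\|\omega_j\|_2=1$, $w_j=\omega_j$ and $g_j=(u_jV_j^{1/p_j})^{p_j-1}$. It follows that $f_j=V_ju_j^{p_j-1}$ a.e., and that
\begin{equation}\label{EL}
V_j=|x|^{-\alpha_j}*u_j^{p_j},\qquad u_{3-j}=S_k^{-1}G_k*\big(V_ju_j^{p_j-1}\big)\qquad(j=1,2).
\end{equation}
In particular, the four functions $u_j,V_j$ are bounded and attain their maxima at the origin.

\medskip
\noindent{\bf Step 3:} Passage to the limit.

Replace $u_j(x)$ and $V_j(x)$ by $\lambda_k^{\sigma_j}u_j(\lambda_kx)$ and $\lambda_k^{\alpha_j/2}V_j(\lambda_kx)$, where $\lambda_k>0$ is chosen so that the largest of the four values at the origin equals $1$. The new functions satisfy \eqref{EL} with $G_k(r)$ replaced by $\widetilde G_k(r)=\lambda_k^{N-2m}G_k(\lambda_kr)\leq G(r)$. Moreover,
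\begin{equation}\label{dom}
u_j\leq\min\{1,C|x|^{-\sigma_j}\},\qquad V_j\leq\min\{1,C|x|^{-\alpha_j/2}\},
\end{equation}
with $C$ independent of $k$.

Along a subsequence, the four functions converge at every point, and the numbers $S_k^{-1}$ and $\chi(k^{-1}\log\lambda_k)$ converge. By \eqref{Gk}, $S_k^{-1}\widetilde G_k(r)\to c_0G(r)$ for all $r>0$, with some $c_0\geq 0$. By \eqref{dom} and dominated convergence, the limits satisfy
$$
V_j=|x|^{-\alpha_j}*u_j^{p_j},\qquad u_{3-j}=c_0\,G*\big(V_ju_j^{p_j-1}\big)\quad\mbox{ at every point of }\R^N,
$$
and one of them equals $1$ at the origin. If $c_0=0$, or if some $u_j$ vanished a.e., these equations would force all four functions to vanish identically. Hence $c_0>0$ and all four are positive.

Being convergent Riesz potentials of bounded functions, $u_j$ and $V_j$ are locally H\"older continuous. By Schauder theory, $u_j\in C^{2m}(\R^N)$ and $(-\Delta)^mu_{3-j}=c_0V_ju_j^{p_j-1}$. Since $(2p_1-1)(2p_2-1)\neq 1$, there are $A_1,A_2>0$ with $c_0A_{3-j}=A_j^{2p_j-1}$ for $j=1,2$. Then $(A_1u_1,A_2u_2)$ is the required solution of \eqref{main}.
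\qed

\section{Proof of Theorem \ref{th5}}

Suppose that \eqref{net2} has a positive solution. By Lemma \ref{lrep}, $N>2m$. With
$$
V_i=\sum_{j\neq i}\Psi_{ij}*u_j^{p_j},\qquad H(u,V)=\sum_{i=1}^nV_iu_i^{p_i},
$$
the same lemma shows that
$$
u_i=\frac G{p_i}*\frac{\partial H}{\partial u_i},\qquad V_i=\sum_{j\neq i}\Psi_{ij}*\frac{\partial H}{\partial V_j}.
$$
Assign the weight $a=(N-2m)/2$ to each $u_i$ and the weight $\lambda(N-ap_i)$ to $V_i$. By \eqref{subnet2}, these weights are positive and satisfy \eqref{poh} if $\lambda<1$ is close to $1$. Put $h_i(R)=R^N\,\ul V_i(R)\,\ul u_i(R)^{p_i}$. Theorem \ref{th3}(i) gives
\begin{equation}\label{E2}
c\leq\int_{B_R}H(u,V)\,dx\leq C\max_ih_i(R)\quad\mbox{ for }R\geq 1.
\end{equation}
It also shows that $\fint_BH(u,V)\leq C\inf_BH(u,V)$ for all balls $B$, that is, $H(u,V)$ is a Muckenhoupt $A_1$ weight. By the reverse H\"older inequality for such weights \cite{CF}, there is $\gamma>0$ such that
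\begin{equation}\label{Ainf}
\int_SH(u,V)\leq C\Big(\frac{|S|}{|B_R|}\Big)^\gamma\int_{B_R}H(u,V)\quad\mbox{ for all measurable }S\subset B_R.
\end{equation}

\noindent{\bf Step 1:} One index dominates for all large $R$.

Let $t_i=R^a\ul u_i(R)$. By \eqref{pot2}, $\ul u_i\geq cR^{2m}\,\ul V_i\,\ul u_i^{p_i-1}$, and $\ul V_i\geq cR^{N-\alpha_{ij}}\ul u_j^{p_j}$ for $j\neq i$. In view of \eqref{subnet2}, there is $\varepsilon_0>0$ such that
$$
cR^{\varepsilon_0}t_i^{p_i}t_j^{p_j}\leq h_i\leq Ct_i^2\quad\mbox{ for }i\neq j,\ R\geq 1.
$$
Thus $R^{\varepsilon_0}\min\{t_i,t_j\}^{p_i+p_j-2}\leq C$. If $p_i+p_j=2$ for some pair, this is already a contradiction. Otherwise there is $\varepsilon_1>0$ such that $\min\{h_i,h_j\}\leq CR^{-\varepsilon_1}$ for all $i\neq j$.

By \eqref{E2}, $\max_ih_i\geq c_1$ for some $c_1>0$. For large $R_0$, the closed sets $\{R\geq R_0:h_i(R)\geq c_1\}$ are therefore pairwise disjoint and cover $[R_0,\infty)$. Only one of them can be non-empty. After relabelling,
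\begin{equation}\label{dominate}
h_1(R)\geq c_1\quad\mbox{ and }\quad h_j(R)\leq CR^{-\varepsilon_1}\quad\mbox{ for all }j\neq 1,\ R\geq R_0.
\end{equation}

\noindent{\bf Step 2:} The contradiction.

Let $j\neq 1$, $R\geq R_0$ and $M\geq 1$. By \eqref{pot2}, the set of points in $B_R$ where $u_j>M\ul u_j(R)$ or $V_j>M\ul V_j(R)$ has measure at most $C|B_R|/M$. From \eqref{E2}, \eqref{Ainf} and \eqref{dominate} we deduce
$$
\int_{B_R}V_ju_j^{p_j}\leq CM^{p_j+1}h_j+CM^{-\gamma}h_1\leq CR^{-\varepsilon_2}h_1
$$
for some $\varepsilon_2>0$, if $M$ is chosen as a small positive power of $R$. In $B_R$ we have $V_j\geq cR^N\Psi_{1j}(2R)\,\ul u_1(R)^{p_1}$. Hence
$$
\Psi_{1j}(2R)\int_{B_R}u_j^{p_j}\leq CR^{-\varepsilon_2}\,\ul V_1(R)\quad\mbox{ for all }R\geq R_0.
$$
Finally, we apply \eqref{pot}, split the integral into dyadic annuli, and use \eqref{doub} and the monotonicity of $\ul V_1$:
$$
\ul V_1(R)\leq C\sum_{j\neq 1}\sum_{k=0}^\infty\Psi_{1j}(2^{k+1}R)\int_{B_{2^kR}}u_j^{p_j}
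\leq C\sum_{k=0}^\infty(2^kR)^{-\varepsilon_2}\,\ul V_1(2^kR)\leq CR^{-\varepsilon_2}\,\ul V_1(R).
$$
Since $\ul V_1(R)>0$, this fails for large $R$.
\qed

\begin{thebibliography}{99}

\bibitem{CDM} G. Caristi, L. D'Ambrosio and E. Mitidieri, Representation formulae for solutions to some classes of higher order systems and related Liouville theorems, {\it Milan J. Math.} {\bf 76} (2008), 27--67.

\bibitem{CHL} Z. Cheng, G. Huang and C. Li, A Liouville theorem for subcritical Lane--Emden system, arXiv:1412.7275.

\bibitem{CF} R. Coifman and C. Fefferman, Weighted norm inequalities for maximal functions and singular integrals, {\it Studia Math.} {\bf 51} (1974), 241--250.

\bibitem{DLQ} W. Dai, Z. Liu and G. Qin, Classification of nonnegative solutions to static Schr\"odinger--Hartree--Maxwell type equations, {\it SIAM J. Math. Anal.} {\bf 53} (2021); arXiv:1909.00492.

\bibitem{DY} L. Du and M. Yang, On the Lane--Emden conjecture with convolution part, preprint. (Authors and content cited from memory, for the formulation of the problem only.)

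\bibitem{GMM} M. Ghergu, Y. Miyamoto and V. Moroz, Polyharmonic inequalities with nonlocal terms, {\it J. Differential Equations} {\bf 296} (2021); arXiv:2101.12636.

\bibitem{GG} M. Giaquinta and E. Giusti, On the regularity of the minima of variational integrals, {\it Acta Math.} {\bf 148} (1982), 31--46.

\bibitem{HLZ} H. Hu, Z. Long and W. Zou, Weighted potential and Green systems with Dini coefficients and primitive growth, arXiv:2610.26656.

\bibitem{Le} P. Le, The polyharmonic H\'enon--Lane--Emden conjecture, arXiv:2611.02448.

\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, {\it Ann. of Math.} {\bf 118} (1983), 349--374.

\bibitem{MW} L. Mei and J. Wei, A proof of the fractional Lane--Emden conjecture, arXiv:2610.10188.

\bibitem{Mit} E. Mitidieri, A Rellich type identity and applications, {\it Comm. Partial Differential Equations} {\bf 18} (1993), 125--151.

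\bibitem{MV} V. Moroz and J. Van Schaftingen, Nonexistence and optimal decay of supersolutions to Choquard equations in exterior domains, {\it J. Differential Equations} {\bf 254} (2013), 3089--3145.

\bibitem{OAI} OpenAI, The subcritical H\'enon--Lane--Emden conjecture, preprint, 24 September 2026, github.com/openai/math.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I: Elliptic equations and systems, {\it Duke Math. J.} {\bf 139} (2007), 555--579.

\bibitem{SZ} J. Serrin and H. Zou, Non-existence of positive solutions of Lane--Emden systems, {\it Differential Integral Equations} {\bf 9} (1996), 635--653.

\bibitem{Sou} Ph. Souplet, The proof of the Lane--Emden conjecture in four space dimensions, {\it Adv. Math.} {\bf 221} (2009), 1409--1427.

\end{thebibliography}

\end{document}
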